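# The Kasteleyn cokernel of a hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Problem 5 of Propp's list on the enumeration of matchings. We determine the cokernel of the Kasteleyn matrix of the $a,b,c$ hexagon, and we give an explicit bijection between this group and the lozenge tilings. The bijection extends to every planar bipartite graph that has a perfect matching. We also prove Kuperberg's conjecture that the $q$-weighted matrix of the hexagon has a Smith normal form over $\mathbb Z[q,q^{-1}]$, and we disprove his conjecture for general Jacobi–Trudi matrices. The same method determines the torsion in the integral cohomology of all line bundles on the flag scheme of $\mathrm{SL}_3$.

## 1. Introduction

Product formulas for lozenge tilings are usually proved by evaluating a determinant. An example is Eisenkölbl's formula [E] for a hexagon with three dents, which solved Problem 3 of Propp's list [P]. The absolute value of such a determinant is the order of an abelian group, the cokernel of the matrix. Kuperberg [K1, K2] showed that the Kasteleyn and lattice-path matrices give the same group. Problem 5 of Propp's list combines two questions from [K1]:

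> Determine the cokernel of the Carlitz matrix, or equivalently of the Kasteleyn–Percus matrix of the $a,b,c$ hexagon, and if possible find a way to interpret the cokernel in terms of the tilings.

The Carlitz matrix is $\big(\binom{a+c}{a+i-j}\big)_{1\le i,j\le b}$.

In [K2], Kuperberg conjectured that the $q$-weighted Kasteleyn matrix of the hexagon has a Smith normal form over $R=\mathbb Z[q,q^{-1}]$, with square-free entries. He also conjectured that a Smith form exists for every Jacobi–Trudi matrix specialized at $1,q,\dots,q^{n-1}$. Since $R$ is not a principal ideal domain, existence is a real issue.

### Previous results

- Han's theorem on syzygy gaps [H] gives the dimension of the hexagon cokernel modulo a prime $p$, through the connection with monomial complete intersections [LZ]. It does not give the orders of the cyclic factors.
- Chen, Guo, Jin and Liu [CGJL] related the Smith forms that occur in different degrees of these complete intersections. Conlon [C] studied a special case of Kuperberg's conjectures.
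- Stanley [St] found Smith forms of specialized Jacobi–Trudi matrices over the principal ideal domains $\mathbb Q[n]$ and $\mathbb Q(q)[q^n]$.
- Taylor [T] constructed a simply transitive action of the cokernel on perfect matchings for the graphs of Kenyon, Propp and Wilson, whose matchings encode spanning trees.
- Liu [L] reduced the integral cohomology of line bundles on $\mathrm{SL}_3/B$ to cokernels of binomial matrices. Over fields, the characters are known by work of Donkin and Liu; see [KMRR].

### Results

We write $\Phi_m$ for the $m$th cyclotomic polynomial and $\zeta_m$ for a root of it. We put $t_+=\max(t,0)$, and $[u,v)$ denotes an interval of integers.

Let $a,b,c\ge1$. The black and white unit triangles of the hexagon correspond to the nonzero monomials of degrees $a+b+c-2$ and $a+b+c-1$ in
$$R[x,y,z]/(x^{a+b},y^{b+c},z^{c+a}).$$
The $q$-weighted Kasteleyn matrix is
$$K_q:\ x^iy^jz^k\longmapsto x^iy^jz^k\,(x+q^ky+z).\tag{1}$$
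Rotating three lozenges changes the weight of a tiling by $q^{\pm1}$. Thus $\det K_q$ is, up to a unit, MacMahon's generating function for plane partitions in an $a\times b\times c$ box.

For $m\ge1$, let $a',b',c'\in[0,m)$ be the residues of $a,b,c$, and let $s'=a'+b'+c'$. Put
$$d_m=\min(a',\,b',\,c',\,m-a',\,m-b',\,m-c',\,s'-m,\,2m-s')_+,\qquad s_r=\prod_{m:\,d_m\ge r}\Phi_m\quad(r\ge1).\tag{2}$$

**Theorem A.** *There are invertible matrices $U,V$ over $R$ with*
$$UK_qV=\operatorname{diag}(1,\dots,1,s_{\min(a,b,c)},\dots,s_2,s_1).$$
*In particular, the cokernel of the Kasteleyn matrix $K_1$, and of the Carlitz matrix, is*
$$\bigoplus_{r\ge1}\mathbb Z/s_r(1),\qquad s_r(1)=\prod_{p\text{ prime}}p^{\#\{j\ge1\,:\,d_{p^j}\ge r\}}.$$

For the regular hexagons of sides $2$, $3$ and $4$, the nontrivial invariant factors are $(2,10)$, $(7,140)$ and $(2,6,42,462)$.

Next let $G$ be a finite bipartite graph that has a perfect matching. Given signs $\varepsilon_e=\pm1$ on its edges, put $K(\beta)=\sum_{e=\beta w}\varepsilon_ew$ for each black vertex $\beta$. The signs form a *Kasteleyn signing* if all perfect matchings contribute to $\det K$ with the same sign. Every planar bipartite graph has such a signing.

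Order the edges at each black vertex. For an edge $e=\beta w$, define an element of $\operatorname{coker}K$ by
$$\kappa(e)=\sum_{e'=\beta w',\ e'<e}\varepsilon_{e'}w'\;-\;\begin{cases}0&\text{if }\varepsilon_e=1,\\ w&\text{if }\varepsilon_e=-1.\end{cases}$$

**Theorem B.** *For any Kasteleyn signing, the map $\mu\mapsto\sum_{e\in\mu}\kappa(e)$ is a bijection from the perfect matchings of $G$ to $\operatorname{coker}K$.*

*For the hexagon, view a plane partition as an order ideal $\pi\subseteq[0,a)\times[0,b)\times[0,c)$. Then*
$$\pi\longmapsto(xy+yz+zx)\sum_{(i,j,k)\in\pi}x^{a-1-i+j}\,y^{b-1-j+k}\,z^{c-1-k+i}\tag{3}$$
*is a bijection onto $\operatorname{coker}K_1$, which is the part of degree $a+b+c-1$ of $\mathbb Z[x,y,z]/(x^{a+b},y^{b+c},z^{c+a},x+y+z)$.*

Theorems A and B answer the two parts of Problem 5.

More generally, for $A,B,C\ge1$, let $G_\ell(A,B,C)$ be the part of degree $\ell$ of $\mathbb Z[x,y,z]/(x^A,y^B,z^C,x+y+z)$. Eliminating one variable shows that it is free if $\ell<\max(A,B,C)$, and zero if $\ell\ge\min(A+B,B+C,C+A)-1$.

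**Theorem C.** *For every other $\ell$, put $e=2\ell+2-A-B-C$ and*
$$\delta_m=\tfrac12\Big(m-|e|-\min_{\substack{i,j,k\in\mathbb Z\\ i+j+k\text{ odd}}}\big(|A-mi|+|B-mj|+|C-mk|\big)\Big)_+.$$
*Then*
$$G_\ell(A,B,C)\cong\mathbb Z^{(-e)_+}\oplus\bigoplus_{p\text{ prime}}\ \bigoplus_{r\ge1}\mathbb Z/p^{\#\{j\ge1\,:\,\delta_{p^j}\ge r\}}.$$

Corollary 5 deduces the torsion in the cohomology of line bundles on $\mathrm{SL}_3/B$.

**Theorem D.** *For $\lambda=(4,2,1)$, the Jacobi–Trudi matrix $\big(h_{\lambda_i-i+j}(1,q,\dots,q^5)\big)$ has no Smith normal form over $R$, even after adding an identity block.*

We do not treat Kuperberg's conjectures on symmetry classes or on nonbipartite graphs.

## 2. Proof of Theorem B

The argument uses the fundamental identity of Fox calculus [F]. It is an algebraic counterpart of the fact that a strong Heegaard diagram has one generator in each $\mathrm{Spin}^c$ structure; see [GL].

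Write $\Gamma=\operatorname{coker}K$ multiplicatively, and let $g_w$ be the class of the white vertex $w$. Define a square matrix over the group ring $\mathbb Z[\Gamma]$ by
$$J_{\beta w}=\sum_{e=\beta w}\varepsilon_e\,\kappa(e).$$

Let $e_i=\beta w_i$, $1\le i\le d$, be the edges at $\beta$ in order, and put $h_i=\prod_{j\le i}g_{w_j}^{\varepsilon_{e_j}}$. Then $h_0=h_d=1$. For either sign of $e_i$,
$$h_i-h_{i-1}=\varepsilon_{e_i}\kappa(e_i)(g_{w_i}-1).$$
Summing over $i$ shows that $J$ kills the vector $(g_w-1)_w$. Multiplying by the adjugate gives $(g_w-1)\det J=0$ for all $w$. Hence all elements of $\Gamma$ have the same coefficient in $\det J$.

By the Kasteleyn condition,
$$\det J=\pm\sum_\mu\prod_{e\in\mu}\kappa(e).$$
So all fibres of our map have the same size. The number of matchings is $|\det K|=|\Gamma|$, so that size is $1$.

For the hexagon, take all signs positive and order the edges by $x<y<z$. In additive notation, the edges from $\beta$ to $\beta x,\beta y,\beta z$ have $\kappa$-values $0,\ \beta x,\ -\beta z$. This also holds at the boundary, where absent neighbours are zero monomials.

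A face of the honeycomb graph corresponds to a monomial $F$ of degree $a+b+c-3$. Its black vertices are $Fx,Fy,Fz$. Matching them to $Fxz,Fxy,Fyz$ contributes $-Fxz+0+Fxz=0$. Matching them to $Fxy,Fyz,Fxz$ contributes
$$Fx^2-Fyz+0=-F(xy+yz+zx).$$
In the usual correspondence between tilings and plane partitions, adding the cube $(i,j,k)$ switches between these two configurations at $F=x^{a-1-i+j}y^{b-1-j+k}z^{c-1-k+i}$, always in the same direction. So (3) agrees with our bijection up to a translation and an overall sign. ∎

A cyclic change of the order at $\beta$ adds the same constant to all $\kappa(e)$ with $e\ni\beta$. Therefore a plane bipartite graph with a Kasteleyn signing carries a canonical simply transitive action of $\operatorname{coker}K$ on its perfect matchings.

## 3. A Vandermonde presentation

For $n\ge1$ let
$$L=R[t]\Big/\prod_{i=0}^{n-1}(t-q^i).$$
This is a free $R$-module with basis $1,t,\dots,t^{n-1}$, and $t$ is a unit in it. For a finite set $X\subset\mathbb Z$, put
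$$M_n(X)=L\Big/\sum_{x\in X}R\,t^x.$$

**Lemma 1.** *Let $\max(A,B,C)\le\ell\le A+B-1$. The cokernel of the map (1), from degree $\ell-1$ to degree $\ell$ of $R[x,y,z]/(x^A,y^B,z^C)$, is $M_C(X)$ with $X=[0,\ell-B+1)\cup[A,\ell+1)$.*

*Proof.* In $R[x,y,z]_\ell$, the relations (1) eliminate $z$. They identify $x^iy^jz^k$ with $(-1)^kx^iy^j\prod_{0\le h<k}(x+q^hy)$. So the cokernel is the part of degree $\ell$ of
$$R[x,y]\Big/\Big(x^A,\ y^B,\ \prod_{0\le h<C}(x+q^hy)\Big).$$
Now set $x=t$ and $y=-1$. ∎

For an ordered set $W=(w_1,\dots,w_k)$ of integers, put
$$t^W=t^{w_1}\wedge\dots\wedge t^{w_k}\in\Lambda^kL,\qquad \Delta(W)=\prod_{i<j}(q^{w_j}-q^{w_i}).$$
The exponent of $\Phi_m$ in $\Delta(W)$ is the number $Q_m(W)$ of unordered pairs in $W$ that are congruent modulo $m$.

Identify $\Lambda^nL$ with $R$ by setting $t^{[0,n)}=1$. Evaluating at $t=1,q,\dots,q^{n-1}$ gives, for $|Y|=n$,
$$t^Y=\frac{\Delta(Y)}{\Delta([0,n))}=(\text{unit})\prod_m\Phi_m^{E_m(Y)},\qquad E_m(Y)=Q_m(Y)-Q_m([0,n)).\tag{4}$$
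This is the familiar product formula for a trapezoid with dents at $Y$.

Let $I_k(X)$ be the ideal of $k\times k$ minors of the matrix with columns $t^x$, $x\in X$. Then
$$I_k(X)=\big(\,t^Y:\ |Y|=n,\ |Y\cap X|\ge k\,\big).\tag{5}$$
Indeed, the minors are the elements $\pm t^W\wedge t^T$ with $W\subseteq X$, $|W|=k$, $T\subseteq[0,n)$ and $|T|=n-k$. The reverse inclusion is Laplace expansion.

Call a set *balanced modulo $m$* if its counts in the $m$ residue classes differ by at most $1$.

**Lemma 2.** *Let $|Y|=n$ and $\nu\in\mathbb Z$. Suppose that exactly $i$ classes modulo $m$ contain more than $\nu$ points of $Y$, and exactly $j$ contain fewer than $\nu$. Then $E_m(Y)\ge\min(i,j)$, with equality if all counts lie in $\{\nu-1,\nu,\nu+1\}$. In particular, $E_m(Y)=0$ if $Y$ is balanced.*

*Proof.* Moving a point from a class with $u$ points to a class with $v$ points lowers $Q_m$ by $u-v-1$. So $Q_m$ is minimized by the balanced sets, which include $[0,n)$. We can make $\min(i,j)$ moves between disjoint pairs of classes, each lowering $Q_m$ by at least $1$. Under the extra hypothesis, each move lowers it by exactly $1$ and the result is balanced. ∎

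## 4. The determinantal ideals are principal

In this section
$$X=[u_1,v_1)\cup[u_2,v_2),\qquad u_1\le v_1\le u_2\le v_2.$$
Let $N_m(y)$ be the number of points of $X$ congruent to $y$ modulo $m$.

For $i=1,2$, place a mark $\uparrow$ at every integer congruent to $u_i$, and a mark $\downarrow$ at every integer congruent to $v_i$. Then $N_m(y)-N_m(y-1)$ is the number of $\uparrow$ marks at $y$ minus the number of $\downarrow$ marks at $y$.

Read the marks from left to right, with $\uparrow$ before $\downarrow$ at any one integer. The resulting word repeats either $\uparrow\uparrow\downarrow\downarrow$ or $\uparrow\downarrow\uparrow\downarrow$. An *$m$-plateau* is a possibly empty interval $[y,y')$ such that an $\uparrow$ at $y$ is immediately followed in the word by a $\downarrow$ at $y'$. An *$m$-valley* is defined in the same way with $\downarrow$ followed by $\uparrow$.

- In the case $\uparrow\uparrow\downarrow\downarrow$, there is one plateau and one valley per period. Call their lengths $P_m$ and $V_m$. For some $\nu$, the function $N_m$ equals $\nu+1$ on plateaus, $\nu-1$ on valleys, and $\nu$ elsewhere.
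- In the case $\uparrow\downarrow\uparrow\downarrow$, plateaus and valleys cover $\mathbb Z$. For some $\nu$, the function $N_m$ equals $\nu+1$ on plateaus and $\nu$ on valleys. Here we set $P_m=V_m=0$.

If $m\mid m'$, the marks for $m'$ are also marks for $m$. Therefore
$$\text{every $m'$-plateau contains an $m$-plateau, and every $m'$-valley contains an $m$-valley.}\tag{6}$$

**Theorem 3.** *Let $0\le k\le\min(n,|X|)$, and put $\rho=|X|-k$ and $\sigma=n-k$. Then $I_k(X)$ is generated by*
$$\prod_m\Phi_m^{f_m},\qquad f_m=\min(P_m-\rho,\ V_m-\sigma)_+.$$

The proof minimizes valuations of Vandermonde products, as in Bhargava's theory of $p$-orderings [B]. The main point is that, for a union of two intervals, a whole chain of moduli can be optimized at once. We need a standard fact about nested partitions.

**Lemma 4.** *Let $1=m_0\mid m_1\mid\dots\mid m_l$, let $\Omega=\mathbb Z/m_l$, and let $n\le m_l$ and $j\le l$. The $n$-subsets of $\Omega$ that are balanced modulo each of $m_0,\dots,m_j$ are the bases of a matroid.*

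*Proof.* The family contains the image of $[0,n)$. Let $Y,Y'$ belong to it, and let $y\in Y\setminus Y'$.

The classes modulo $m_0,\dots,m_j$ and the singletons form a tree with root $\Omega$. Ascend from $\{y\}$ to the first node that contains at least as many points of $Y'$ as of $Y$. One of its children contains strictly more points of $Y'$. Descend through nodes with this property to a point $y'\in Y'\setminus Y$.

Replace $y$ by $y'$ in $Y$. Every count that changes moves one step towards the corresponding count of $Y'$. So the new set is balanced at each level, and the exchange axiom holds. ∎

*Proof of Theorem 3.* A set $Y$ in (5) arises from $X$ by deleting at most $\rho$ points and adding at most $\sigma$. Lemma 2 gives
$$E_m(Y)\ge f_m\quad\text{for all }m.\tag{7}$$
Thus the stated product is finite and divides every element of $I_k(X)$.

It remains to find, for each maximal ideal $\mathfrak m$ of $R$, a set $Y$ in (5) such that $E_m(Y)\le f_m$ whenever $\Phi_m\in\mathfrak m$. For $k=0$ take $Y=[0,n)$. Assume $k\ge1$.

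The field $R/\mathfrak m$ is finite. Let $p$ be its characteristic and $o$ the order of $q$ in it. Then $\Phi_m\in\mathfrak m$ exactly when $m=op^j$ for some $j\ge0$. So all these $m$ lie in a strictly increasing chain $1=m_0\mid m_1\mid\cdots$.

Choose $l$ with $m_l>\max(n,v_2-u_1)$, and regard $X$ as a subset of $\Omega=\mathbb Z/m_l$. We construct $Y$ inside $\Omega$ and then lift it to $\mathbb Z$, lifting the points of $X$ to themselves. This automatically gives $E_{m_j}(Y)=0$ for $j\ge l$.

By (6), we can choose $m_i$-plateaus $J_i$ and $m_i$-valleys $J_i'$ with
$$J_0\subseteq\dots\subseteq J_l,\qquad J'_0\subseteq\dots\subseteq J'_l.$$
The function $N_{m_l}$ is the indicator function of the nonempty proper subset $X$ of $\Omega$. Hence, in $\Omega$, each $J_i$ lies in $X$ and each $J'_i$ is disjoint from $X$.

Call the level $i$ *long* if $|J_i|\ge\rho$ and $|J'_i|\ge\sigma$. Lemma 2 gives the first of three observations.

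**(a)** *If $i$ is long, and $Y$ arises from $X$ by deleting $\rho$ points of $J_i$ and adding $\sigma$ points of $J'_i$, then $E_{m_j}(Y)=f_{m_j}$ for $i\le j\le l$.*

Call a subset of $\Omega$ *$i$-regular* if its counts modulo $m_i$ are those of an interval of integers. Equivalently, its jumps are described by one $\uparrow$ and one $\downarrow$ per period. Such a set is balanced modulo $m_0,\dots,m_i$. It has $i$-regular subsets of every smaller size, and $i$-regular supersets of every larger size up to $|\Omega|$. Deleting $J_i$ from $X$ cancels two of the four marks, and so does adding $J_i'$. So $X\setminus J_i$ and $X\cup J'_i$ are $i$-regular.

**(b)** *If $i$ is not long, there is an $i$-regular $n$-set $W$ with $|W\cap X|\ge k$.*

If $|J_i|<\rho$, shrink $X\setminus J_i$ to size $k$ and then enlarge it to size $n$. If $|J'_i|<\sigma$, enlarge or shrink $X\cup J'_i$ to size $n$. The result either contains $X$ or has at least $n-|J'_i|>k$ points in $X$.

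**(c)** *If $i$ is long, there is an $i$-regular $n$-set $Y$ with $X\setminus J_i\subseteq Y\subseteq X\cup J'_i$ and $|Y\cap X|\le k$.*

Let $g=\min(|J_i|-\rho,\,|J'_i|-\sigma)$. Delete $\rho+g$ points of $J_i$ and add $\sigma+g$ points of $J'_i$. One of the two intervals is used entirely, which cancels its two marks. In the cyclic four-letter word, a plateau and a valley share at most one letter. So the other interval has an end whose mark has not been cancelled. Take the required points consecutively from that end. This only moves that mark, so the result is $i$-regular.

We now conclude. If no level is long, use (b) at level $l$. If level $0$ is long, use (a).

Otherwise let $i\ge1$ be the first long level. Take $W$ from (b) at level $i-1$, and $Y$ from (c) at level $i$. Both are bases of the matroid of Lemma 4 with $j=i-1$.

As long as $|Y\cap X|<k$, augment the independent set $Y\cap X$ by a point of the larger independent set $W\cap X$, and complete it to a basis using points of $Y$. This replaces one point of $Y\setminus X$ by a point of $X$. It preserves the inclusions $X\setminus J_i\subseteq Y\subseteq X\cup J'_i$.

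We end with $|Y\cap X|=k$. Then (a) handles the levels $j\ge i$, and $Y$ is balanced at the levels $j<i$. ∎

## 5. Consequences over the integers

*Proof of Theorem C.* Take $n=C$ and $X$ as in Lemma 1, so that $|X|-n=e$. Put
$$\delta'_m=\min\big(P_m-e_+,\ V_m-(-e)_+\big)_+.$$
By Theorem 3, for $k=\min(n,|X|)-r$ the ideal $I_k(X)$ is generated by $\prod_m\Phi_m^{(\delta'_m-r)_+}$. Also $\delta'_1=0$, by (7).

Set $q=1$. For $m>1$, the number $\Phi_m(1)$ is $p$ if $m$ is a power of a prime $p$, and is $1$ otherwise. Invariant factors over $\mathbb Z$ are the ratios of successive determinantal divisors. This gives the theorem with $\delta'_m$ in place of $\delta_m$.

To compare the two, write $\alpha=\ell-B+1$. For integers $i,j,h$, consider the $\uparrow$ marks at $0$ and $A-mi$, and the $\downarrow$ marks at $\alpha-mh$ and $\alpha+B-m(h+j)$. In terms of these positions put
$$P=\min(\downarrow)-\max(\uparrow),\qquad V=m+\min(\uparrow)-\max(\downarrow).$$
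If $P,V>0$, then $(P,V)=(P_m,V_m)$. Conversely, if $P_m,V_m>0$, they arise in this way. Direct computation gives
$$P+V=m-|A-mi|-|B-mj|,\qquad P-V-e=C-mk,$$
where $k=2h+j-i+1$. The triples $(i,j,k)$ so obtained are exactly those with odd sum. Finally,
$$2\min\big(P-e_+,\ V-(-e)_+\big)=P+V-|e|-|P-V-e|.$$
Maximizing over the triples and taking positive parts gives $\delta'_m=\delta_m$. ∎

Let $\mathrm{Fl}\subset\mathbb P^2_{\mathbb Z}\times\mathbb P^2_{\mathbb Z}$ be the flag scheme, defined by $\sum x_iy_i=0$. Its line bundles are the $\mathcal O(i,j)$.

**Corollary 5.** *For $\ell\ge0$ and $k\ge1$,*
$$H^2(\mathrm{Fl},\mathcal O(\ell,-k))\cong H^2(\mathrm{Fl},\mathcal O(-k,\ell))\cong\bigoplus_{\substack{A+B+C=\ell+k\\ A,B,C\ge1}}G_\ell(A,B,C),$$
*so the torsion of these groups is given by Theorem C. All other cohomology groups of line bundles on $\mathrm{Fl}$ are torsion-free.*

*Proof.* We recall the reduction from [L]. Use the sequence
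$$0\to\mathcal O(i-1,j-1)\to\mathcal O(i,j)\to\mathcal O_{\mathrm{Fl}}(i,j)\to0$$
on $\mathbb P^2\times\mathbb P^2$. If $i,j\ge0$, only $H^0$ occurs on $\mathrm{Fl}$, and it is torsion-free by flatness. If $i,j<0$, only $H^3$ occurs, and it is a subgroup of a free abelian group.

For $(i,j)=(\ell,-k)$, the first two sheaves have only $H^2$. The groups $H^1$ and $H^2$ on $\mathrm{Fl}$ are the kernel and cokernel of multiplication by $\sum x_iy_i$ between these free groups. The target has basis $x^\alpha y^{-\mathbf 1-\beta}$, where $\alpha,\beta\in\mathbb N^3$, $|\alpha|=\ell$ and $|\beta|=k-3$. The map preserves $\alpha+\beta$. The block with $\alpha+\beta=(A-1,B-1,C-1)$ has cokernel $G_\ell(A,B,C)$. The remaining case is symmetric. ∎

## 6. Proof of Theorem A

Put $A=a+b$, $n=a+c$ and $X=[0,a)\cup[A,A+c)$. By Lemma 1, $\operatorname{coker}K_q$ is $M=M_n(X)$.

We first diagonalize $M$ locally. The obstruction to a global diagonal form is a sequence of line bundles, which we then trivialize using cyclotomic units.

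### 6.1. Local structure

We claim that $d_m=\min(P_m,V_m)$. The function $N_m$ is a constant plus the indicator functions of the arcs $[0,a')$ and $[a'+b',s')$ in $\mathbb Z/m$. So $\min(P_m,V_m)$ is the smaller of two numbers: the size of the intersection of the arcs, and the size of the complement of their union.

If $s'\le m$, the arcs are disjoint. If $s'\ge2m$, they cover $\mathbb Z/m$. Otherwise the two sizes are
$$\min(a',\,m-b',\,s'-m,\,c')\quad\text{and}\quad\min(m-c',\,2m-s',\,b',\,m-a').$$
This agrees with (2) in every case.

By Theorem 3, $I_{n-r}(X)$ is generated by
$$D_r=\prod_m\Phi_m^{(d_m-r)_+}=s_{r+1}\cdots s_n.$$

Over a local domain, a nonsingular matrix whose determinantal ideals are all principal has a Smith form. Indeed, some entry generates the ideal of entries. Dividing by it and pivoting gives $1\oplus T$, where $T$ again has principal determinantal ideals, and we continue by induction.

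Hence, for each maximal ideal $\mathfrak m$ of $R$, the module $L_{\mathfrak m}$ has a basis $g_1,\dots,g_n$ such that $s_1g_1,\dots,s_ng_n$ is a basis of $\sum_{x\in X}R_{\mathfrak m}t^x$. Call such a basis *adapted*.

For $r\ge1$ put $z_r=s_r/s_{r+1}=\prod_{d_m=r}\Phi_m$. When $z_r\ne1$, define
$$\mathcal L_r\subseteq(\Lambda^{n-r}L)\otimes R/(z_r)$$
to be the span of the elements $t^W/D_r$ with $W\subseteq X$ and $|W|=n-r$.

In an adapted basis, $\mathcal L_r$ is spanned by the elements $D_r^{-1}\bigwedge_{i\in I}s_ig_i$ with $|I|=n-r$. Each of these is divisible by $z_r$, except for $I=\{r+1,\dots,n\}$. Thus
$$\mathcal L_r\text{ is locally generated by }g_{r+1}\wedge\dots\wedge g_n.\tag{8}$$
So $\mathcal L_r$ is a line bundle over the reduced ring $R/(z_r)$.

### 6.2. The line bundles are trivial

The next lemma uses cyclotomic units in the same way as the proof that Swan modules of cyclic groups are free [Sw].

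**Lemma 6.** *Let $S$ be a finite set of positive integers, and let $A\ge1$. Let $\tau=\pm q^i\prod_k\Phi_k^{e_k}$ be a finite product with $e_k\in\mathbb Z$. Suppose that $e_k=0$ whenever $k$ divides $A$ or $k$ is a multiple of an element of $S$. Then $R/(\prod_{m\in S}\Phi_m)$ has a unit $u$ with $u(\zeta_m)=\tau(\zeta_m)$ for every $m\in S$ that divides $A$.*

*Proof.* By Möbius inversion, $\tau=\pm q^i\prod_j(1-q^j)^{c_j}$, where each $j$ that occurs divides some $k$ with $e_k\ne0$. So no such $j$ is a multiple of an element of $S$.

We have $e_k=\sum_{j:\,k\mid j}c_j$, and this vanishes for $k\mid A$. Downward induction on the divisors $g$ of $A$ gives $\sum_{j:\,\gcd(j,A)=g}c_j=0$. Therefore
$$\tau=\pm q^i\prod_j\left(\frac{1-q^j}{1-q^{\gcd(j,A)}}\right)^{c_j}.$$

It suffices to treat one of these fractions. Put $g=\gcd(j,A)$ and $N=\prod_{m\in S}m$. Since $j/g$ is prime to $A/g$, there is a positive integer $h\equiv j/g\pmod{A/g}$ that is prime to $N$. Then $gh\equiv j\pmod A$. So the polynomial $(1-q^{gh})/(1-q^g)$ has the required values.

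Choose $h'>0$ with $hh'\equiv1\pmod N$. The product of this polynomial with the polynomial $(1-q^{ghh'})/(1-q^{gh})$ equals $1$ at $\zeta_m$ for every $m\in S$, because $\zeta_m^g\ne1$. Hence it is a unit. ∎

**Proposition 7.** *Each $\mathcal L_r$ is free of rank one over $R/(z_r)$.*

*Proof.* Let $S=\{m:d_m=r\}$. This set indexes the irreducible components of $Z=\operatorname{Spec}R/(z_r)$.

For $m\in S$, the word is $\uparrow\uparrow\downarrow\downarrow$ and $\min(P_m,V_m)=r$. In particular, every $\uparrow$ is at distance at least $r$ from every $\downarrow$. The $\uparrow$ marks lie in the classes of $0$ and $A$.

Say that $m$ has *type $+$* if its plateaus start in the class of $0$, or equivalently if its valleys end in the class of $A$. Define *type $-$* by exchanging $0$ and $A$. Every $m\in S$ has a type, and it has both types exactly when $m\mid A$.

*Step 1: an open cover.* Let $m,m'\in S$ with $m\mid m'$. Some $m'$-plateau or $m'$-valley has length $r$. By (6) it contains an $m$-plateau or $m$-valley, respectively. The latter has length at least $r$, so the two coincide. Hence every type of $m'$ is a type of $m$.

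The indices of the components through a closed point of $Z$ form a chain under divisibility, so they have a common type. Let $Z_\pm$ be the complement of the union of the components that do not have type $\pm$. Then $Z_+$ and $Z_-$ form an open cover of $Z$. The index of every component that meets $Z_+\cap Z_-$ divides $A$.

*Step 2: generators on the two open sets.* By (2), $r\le\min(a,c)$. Put
$$X_+=X\setminus[0,r),\qquad X_-=X\setminus[A,A+r).$$
Each is a union of two intervals. By Theorem 3, the coordinates of $t^{X_\pm}$ generate a principal ideal. By (4) and (5), its generator is
$$H_\pm=\prod_k\Phi_k^{\min\{E_k(Y)\,:\,Y\supseteq X_\pm,\ |Y|=n\}}.$$
So the coordinates of $\xi_\pm=t^{X_\pm}/H_\pm$ generate the unit ideal.

Let $m\in S$ have type $\pm$. Choose a set $T$ of $r$ integers outside $X$ that lie in distinct valley classes modulo $m$. By Lemma 2,
$$E_m(X_\pm\cup T)=\min(P_m-r,\,V_m-r)=0.\tag{9}$$
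Thus $\Phi_m$ divides neither $H_\pm$ nor $D_r$. So at $q=\zeta_m$, the vector $\xi_\pm$ is a nonzero multiple of $t^{X_\pm}/D_r\in\mathcal L_r$.

At a closed point of $Z_\pm$, expand $\xi_\pm$ in an adapted basis. By (8), all coordinates except that of $g_{r+1}\wedge\dots\wedge g_n$ vanish on every component through the point. They are therefore locally zero modulo $z_r$, and the remaining coordinate is a unit. Hence $\xi_\pm$ generates $\mathcal L_r$ on $Z_\pm$.

*Step 3: the transition function.* Put
$$\tau=\frac{\Delta(X_+)\,H_-}{\Delta(X_-)\,H_+}.$$
Let $m\in S$ divide $A$, and take $T$ as in Step 2. By (4),
$$\xi_+\wedge t^T=\tau\cdot\prod_{y\in T}\prod_{i=0}^{r-1}\frac{q^y-q^{A+i}}{q^y-q^i}\cdot\big(\xi_-\wedge t^T\big).$$
At $q=\zeta_m$ the double product equals $1$, since $m\mid A$ and $y\not\equiv i\pmod m$. Both wedge products are nonzero there by (9), and $\xi_+$ and $\xi_-$ are proportional there by Step 2. Hence $\xi_+=\tau\xi_-$ at $q=\zeta_m$.

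*Step 4: the transition function extends to a unit.* Let $\gamma_k^\pm$ be the least possible increase of $Q_k$ when $r$ points are added to $X_\pm$. The exponent of $\Phi_k$ in $\tau$ is $\gamma_k^--\gamma_k^+$. We check the hypotheses of Lemma 6.

If $k\mid A$, then $X_+$ and $X_-$ have the same counts modulo $k$. So the exponent is zero.

Now let $k$ be a multiple of some $m\in S$, and let $\nu=\min N_k$. Opposite marks for $k$ are at distance at least $r$, since they are also marks for $m$. This has two consequences.

- We have $N_k>\nu$ on $[0,r)$ and on $[A,A+r)$, because each of these intervals starts with an $\uparrow$ and contains no $\downarrow$.
- The value $\nu$ is attained on at least $r$ classes, because a maximal run of this value is bounded by a $\downarrow$ and an $\uparrow$.

The $r$ points deleted from $X$ lie in distinct classes, as $k\ge m\ge r$. So all counts of $X_\pm$ are at least $\nu$, and at least $r$ of them equal $\nu$. It follows that $\gamma_k^+=\gamma_k^-=r\nu$, and the exponent is again zero.

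Let $u$ be the unit given by Lemma 6. The generators $\xi_+$ on $Z_+$ and $u\xi_-$ on $Z_-$ agree on every component that meets the overlap. Since $Z$ is reduced, they glue to a generator of $\mathcal L_r$. ∎

### 6.3. The cokernel

Let $M^0=\bigoplus_rR/(s_r)$. We show that $M\cong M^0$. We use strong approximation [PR, Theorem 7.12]: for a number field $F$, the group $\mathrm{SL}_d(F)$ is dense in $\mathrm{SL}_d$ of the finite adeles of $F$.

By §6.1, $M$ and $M^0$ are locally isomorphic. So both are modules over $\mathcal O=R/(s_1)$, and both are free of finite rank over $\mathbb Z$. We have
$$M\otimes\mathbb Q=\bigoplus_{d_m>0}M^{(m)},\qquad M^{(m)}=M\otimes_R\mathbb Q(\zeta_m),$$
and $M^{(m)}$ has dimension $d_m$ over $\mathbb Q(\zeta_m)$.

Choose a generator $\eta_r$ of each $\mathcal L_r$. If $d_m=r$, then at $q=\zeta_m$ the vector $\eta_r$ spans the top exterior power of the space spanned by the $t^x$, $x\in X$. Hence
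$$\omega_m(v_1,\dots,v_r)=v_1\wedge\dots\wedge v_r\wedge\eta_r$$
is a well-defined volume form on $M^{(m)}$.

Call an $\mathcal O$-linear isomorphism from $M^0$ to $M$, defined over $\mathbb Q$ or over $\mathbb Z_p$, *normalized* if the images $g_1,g_2,\dots$ of the standard generators satisfy $\omega_m(g_1,\dots,g_{d_m})=1$ whenever $d_m>0$. A normalized isomorphism $\varphi$ over $\mathbb Q$ exists, by choosing a suitable basis of each $M^{(m)}$.

Fix a prime $p$. The ring $\mathcal O\otimes\mathbb Z_p$ is the product of the completions of $\mathcal O$ at its finitely many maximal ideals above $p$. Adapted bases at these ideals give an isomorphism
$$\varphi_p:M^0\otimes\mathbb Z_p\to M\otimes\mathbb Z_p.$$
By (8), for each $r$ the values $\omega_m(g_1,\dots,g_r)$ with $d_m=r$ are the images of a single unit of $(R/(z_r))\otimes\mathbb Z_p$. Lift it to a unit $\epsilon_r$ of $\mathcal O\otimes\mathbb Z_p$. Put $\epsilon_r=1$ if $r=0$ or $z_r=1$. Replacing each $g_r$ by $\epsilon_{r-1}\epsilon_r^{-1}g_r$ makes $\varphi_p$ normalized.

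For all but finitely many $p$ we may take $\varphi_p=\varphi$. Then $(\varphi^{-1}\varphi_p)_p$ is a finite adelic point of the product of the groups $\mathrm{SL}_{d_m}$ over the fields $\mathbb Q(\zeta_m)$.

The stabilizer $\mathcal U$ of $M^0\otimes\widehat{\mathbb Z}$ in this adelic group is open. By strong approximation, the coset $(\varphi^{-1}\varphi_p)_p\,\mathcal U$ contains a rational point $\theta$. The $\mathcal O$-linear map $\varphi\theta$ sends $M^0\otimes\mathbb Z_p$ onto $M\otimes\mathbb Z_p$ for every $p$. It therefore maps $M^0$ isomorphically onto $M$.

### 6.4. The matrix

The matrix $K_q$ has size $ab+bc+ca\ge2b$. Exactly $b$ white monomials are not divisible by $z$. The other white monomials $w$ and the black monomials $w/z$ index a unitriangular submatrix. Pivoting on it shows that $K_q$ is equivalent to $I\oplus T$, where $T$ has size $b$ and the identity block has size at least $b$.

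Let $T'=\operatorname{diag}(s_b,\dots,s_1)$. By §6.3, there are surjections $\pi,\pi':R^b\to M$ whose kernels have as bases the columns of $T$ and of $T'$.

We finish with the argument of Schanuel's lemma. Each of $\pi,\pi'$ factors through the other, because $R^b$ is free. So the three maps $(\pi,0)$, $(\pi,\pi')$ and $(0,\pi')$ from $R^{2b}$ to $M$ differ by automorphisms of $R^{2b}$. Comparing bases of the kernels of the first and last shows that $T\oplus I_b$ is equivalent to $I_b\oplus T'$.

Since $s_r=1$ for $r>\min(a,b,c)$, this gives the stated Smith form. Setting $q=1$ gives the integer cokernel. ∎

## 7. Proof of Theorem D

Write $[k]=(1-q^k)/(1-q)$. By the hook-content formula, the determinant of the matrix is, up to a power of $q$,
$$\frac{[5][6][7][8][9]}{[2][3]}=\Phi_2\Phi_3\Phi_4\Phi_5\Phi_6\Phi_7\Phi_8\Phi_9.$$
This is square-free. In a Smith form each diagonal entry divides the next, so all entries but the last would be units. The cokernel would then be cyclic, and it would remain cyclic at $q=1$.

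But at $q=1$ the matrix is
$$\begin{pmatrix}126&252&462\\6&21&56\\0&1&6\end{pmatrix},$$
which has rank $1$ modulo $2$. Its cokernel maps onto $(\mathbb Z/2)^2$, so it is not cyclic. Adding an identity block changes neither the determinant nor the cokernel. ∎
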